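\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,dsfont}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\Capa}{\mathrm{Cap}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\xe}{\varepsilon}
\newcommand{\1}{\mathds{1}}
\numberwithin{equation}{section}

\begin{document}

\title[Potentials singular on arbitrary compact sets]{Semilinear elliptic Schr\"odinger equations with absorption and potentials singular on arbitrary compact sets}
\author{Claude}
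\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be an arbitrary compact subset of a bounded $C^2$ domain $\Omega\subset\R^N$, $N\geq3$, and let $L_\mu=\Delta+\mu\,\dist(\cdot,\Sigma)^{-2}$. We ask when $\Sigma$ is removable for the equation $-L_\mu u+|u|^{p-1}u=0$. For $C^2$ submanifolds of dimension $k$, Gkikas and Nguyen found the critical exponent $p_k$. We attach to $(p,\mu)$ an explicit Bessel capacity, which is that of Baras and Pierre when $\mu=0$. With no assumption on $\Sigma$, we prove that zero capacity is sufficient for removability if $\mu\leq0$ and necessary if $0\leq\mu<4(p-1)^{-2}$. For all larger $\mu$, removability is equivalent to the Hardy inequality with constant $\mu$. In particular, $p_k$ bounds the critical exponent of every set of dimension $k$, from above or from below according to the sign of $\mu$. For $\mu\neq0$ below the critical Hardy constant, this bound is optimal exactly when $k$ is an integer. Finally, we show that neither capacitary implication can be reversed when $\mu\neq0$.
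\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and aim}
In this paper $\Omega$ is a bounded domain of class $C^2$ in $\R^N$, $N\geq3$, and $\Sigma$ is a nonempty compact subset of $\Omega$. We write $d=d_\Sigma=\dist(\cdot,\Sigma)$. Given $p>1$ and $\mu\in\R$, we consider the equation
\begin{equation}\label{E}
-L_\mu u+|u|^{p-1}u=0\quad\text{in }\Omega\setminus\Sigma,\qquad L_\mu:=\Delta+\frac{\mu}{d^2}.
\end{equation}

\begin{definition}
The set $\Sigma$ is \emph{removable} if $u\equiv0$ is the only solution $u\in C(\overline\Omega\setminus\Sigma)$ of \eqref{E} which vanishes on $\partial\Omega$.
\end{definition}

No condition is imposed on the sign of $u$ or on its behavior near $\Sigma$. Put
\[
\lambda_\mu:=\inf\Big\{\int_\Omega\big(|\nabla f|^2-\mu d^{-2}f^2\big)\dd x:\ f\in C_c^1(\Omega),\ \|f\|_{L^2}=1\Big\},
\]
and, for a real number $k$ and $\mu\leq H^2$,
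\[
H:=\frac{N-k-2}{2},\qquad \alpha_\pm:=H\pm\sqrt{H^2-\mu},\qquad p_k:=\frac{2+\alpha_+}{\alpha_+}.
\]

When $\mu=0$, the theorem of Baras and Pierre \cite{BP} states that $\Sigma$ is removable if and only if $\Capa_{2,p'}(\Sigma)=0$. Here $p'=\frac p{p-1}$ and $\Capa_{s,q}$ is the Bessel capacity in $\R^N$.

When $\mu\neq0$, the case of a point was studied by Guerch and V\'eron \cite{GuV}, C\^irstea \cite{Cir}, and Chen and V\'eron \cite{CV}. The work closest to ours is that of Gkikas and Nguyen \cite{GN}. They assume that $\Sigma$ is a $C^2$ submanifold without boundary, of dimension $k<N-2$, that $\mu\leq H^2$ and that $\lambda_\mu>0$. They prove that nonnegative solutions vanishing on $\partial\Omega$ are trivial if $p\geq p_k$ \cite[Theorem 1.7]{GN}, and they construct nontrivial ones if $p<p_k$ \cite[Theorems 1.6 and 1.10]{GN}. For potentials which blow up on $\partial\Omega$ or on a smooth submanifold of $\partial\Omega$, see \cite{BMR,GkV,MN,GN2}. Reduced measures for more general potentials in smooth domains are studied in \cite{BMN}.

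The proofs in \cite{GN} rest on the expansion $\Delta d=(N-k-1)d^{-1}+O(1)$ and on the resulting Green and Martin kernel estimates \cite{GN1}. These are not available for a general compact set. Moreover the operator changes with the set, and we will see that a subset of a removable set need not be removable. Our aim is to extend the dichotomy of \cite{GN} to all compact sets, in the capacitary form of \cite{BP}, and to find out how far such an extension can go.

\subsection{Main results}
We use throughout the parameters
\begin{equation}\label{abt}
a:=\frac2{p-1},\qquad b:=\frac12\Big(a+\frac\mu a\Big),\qquad t:=\frac12\Big(a-\frac\mu a\Big),
\end{equation}
which satisfy $b+t=a$ and $b^2-t^2=\mu$. If $\mu<a^2$, then $t>0$ and we put
\begin{equation}\label{sq}
q:=1+t,\qquad s:=\frac{2(1+b)}{1+t},\qquad k_*:=N-sq=N-2p'-\frac{\mu(p-1)}2 .
\end{equation}
Thus $k_*=N-2-2b$, and $(s,q)=(2,p')$ when $\mu=0$. If $s\leq0$, we agree that $\Capa_{s,q}\equiv0$. Our main result is the following.

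\begin{theorem}\label{th:cap}
Assume $p>1$ and $\mu<a^2$. Let $\Sigma\subset\Omega$ be any compact set.

(i) If $\mu\leq0$ and $\Capa_{s,q}(\Sigma)=0$, then $\Sigma$ is removable.

(ii) If $\mu\geq0$ and $\Capa_{s,q}(\Sigma)>0$, then $\Sigma$ is not removable.
\end{theorem}

Part (i) is proved by a weighted energy estimate of Agmon's type \cite{Ag}. The weight combines the potential $|\mu|d^{-2}$ with the Hardy weight $\frac14|\nabla\ln h|^2$ of a positive supersolution $h$ (see \cite{DFP}), and it is built from a dyadic equilibrium measure in the spirit of Hedberg and Wolff \cite{HW}. For (ii) we test the equation of $\ln u$ with a Newtonian potential, much as in the variational formula of Donsker and Varadhan \cite{DV}, and we control the absorption by a stopping time argument. Both estimates were suggested by the inequality between speed and entropy of Brownian motion \cite{Led}. Neither uses a second derivative of $d$.

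The next theorem gives removability for positive $\mu$. It also settles the range $\mu\geq a^2$ completely.

\begin{theorem}\label{th:hardy}
Let $\Sigma\subset\Omega$ be any compact set.

(i) Assume that $\lambda_{H^2}>-\infty$ for some real $k<N-2$. If $\mu\leq H^2$, $\lambda_\mu\geq0$ and $p\geq p_k$, then $\Sigma$ is removable.

(ii) If $\mu\geq a^2$, then $\Sigma$ is removable if and only if $\lambda_\mu\geq0$.
\end{theorem}

Compact $C^2$ submanifolds of dimension $k$ satisfy $\lambda_{H^2}>-\infty$ (see \cite{DD} and \cite[Subsection 2.2]{GN}), so (i) contains \cite[Theorem 1.7]{GN}. In terms of Hausdorff measure and dimension, Theorem \ref{th:cap} has the following consequence.

\begin{corollary}\label{cor}
Let $k\in[0,N-2)$ be real and $\mu\leq H^2$.

(i) If $\mu\leq0$, $p\geq p_k$ and $\Sigma$ has $\sigma$-finite $\CH^k$ measure, then $\Sigma$ is removable. For $\mu<0$ this holds for all $k\in[0,N]$.

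(ii) If $\mu\geq0$, $1<p<p_k$ and $\dim_H\Sigma\geq k$, then $\Sigma$ is not removable.
\end{corollary}

For example, every compact set is removable if $\mu\leq-a(a+2)$. When $k<N-2$ is an integer, the results of \cite{GN} quoted above show that $p_k$ cannot be improved in Corollary \ref{cor}. Thus smooth submanifolds are extremal among all compact sets of the same dimension. We show that, for $\mu\neq0$, every extremal set is flat in a weak sense.

\begin{definition}
The set $\Sigma$ has a \emph{$k$-flat limit} if $k$ is an integer and there are points $x_j\notin\Sigma$, with $r_j:=d(x_j)\to0$, such that $r_j^{-1}d(x_j+r_j\,\cdot)$ converges uniformly in $B(0,\frac12)$ to the distance from an affine $k$-plane.
\end{definition}

\begin{theorem}\label{th:gap}
Assume $k=\dim_H\Sigma<N-2$, $\mu<H^2$ and $\mu\neq0$. If $\Sigma$ has no $k$-flat limit, there is $\delta>0$ such that, for $|p-p_k|<\delta$, the set $\Sigma$ is removable if $\mu<0$ and is not removable if $\mu>0$. If $k$ is not an integer, $\delta$ depends only on $N$, $k$ and $\mu$.
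\end{theorem}

Hence, for $0\leq k<N-2$ and $0\neq\mu<H^2$, the exponent $p_k$ in Corollary \ref{cor} is optimal if and only if $k$ is an integer. This distinction does not occur when $\mu=0$.

One would like the conditions of Theorem \ref{th:cap} to be both necessary and sufficient, as in \cite{BP}. This is false whenever $\mu\neq0$ and $0\leq k_*<N$, because countable sets then have zero capacity and yet affect removability.

\begin{theorem}\label{th:counter}
(i) Assume $\mu<0$ and $k_*\geq0$. Every compact set $F\subset\Omega$ is contained in a removable compact set $\Sigma\subset\Omega$ such that $\Sigma\setminus F$ is countable.

(ii) Assume $\mu>0$. There is a countable compact set $\Sigma\subset\Omega$ which is not removable for any $p>1$.
\end{theorem}

The assumption $\lambda_\mu>0$ does not restore the equivalence. A self-similar Cantor set of noninteger dimension $k<N-2$ satisfies $\lambda_\mu>0$ for small $\mu>0$ \cite{Leh}. For $p=p_k$ it has zero capacity, but it is not removable by Theorem \ref{th:gap}.

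We do not determine the optimal exponent for noninteger $k$, and we do not claim that the index $q$ is optimal when $\mu\neq0$. The problem with prescribed measure data on a rough set is not treated here.

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec:pre} collects facts on capacities and subsolutions, and an inequality for sets without flat limits. In Section \ref{sec:rem} we prove Theorem \ref{th:cap} (i) and Theorem \ref{th:hardy}. Section \ref{sec:exist} contains the proof of Theorem \ref{th:cap} (ii). The remaining results are derived in Section \ref{sec:opt}.

\subsection{Notations}
\begin{itemize}
\item We put $D:=\Omega\setminus\Sigma$ and $\mathbf e:=\nabla\ln d$, so that $|\mathbf e|=d^{-1}$ a.e.\ in $D$.
\item $X\lesssim Y$ means $X\leq CY$ with $C$ independent of the approximation parameters, and $X\approx Y$ means $X\lesssim Y\lesssim X$.
\item $x\wedge y$ is the minimum of $x$ and $y$, $z^\pm:=\max\{\pm z,0\}$, and $\1_S$ is the indicator function of $S$.
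\item Integrals in $\dd x$ with no indicated domain are taken over $D$.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{Capacities and energies}
Assume $\mu<a^2$ and note that $q'=1+\frac1t$. For $\kappa\in\R$ and a finite positive measure $\nu$, set
\[
\CE_\kappa(\nu):=\int\!\!\int_0^1\Big(\frac{\nu(B(\xi,r))}{r^\kappa}\Big)^{1/t}\frac{\dd r}r\dd\nu(\xi).
\]
Wolff's inequality and the dual definition of capacity (\cite{HW}, \cite[Sections 2.5 and 4.5]{AH}) give, for $0\leq k_*<N$,
\begin{equation}\label{wolff}
\Capa_{s,q}(\Sigma)>0\iff \CE_{k_*}(\nu)<\infty\text{ for some probability measure $\nu$ on }\Sigma .
\end{equation}
If $k_*<0$ both sides are true. If $k_*\geq N$ both are false, since $\liminf_{r\to0}r^{-N}\nu(B(\xi,r))>0$ for $\nu$-a.e.\ $\xi$. So \eqref{wolff} always holds.

If $\CE_\kappa(\nu)<\infty$, then $\nu(B(\xi,r))=o(r^\kappa)$ for $\nu$-a.e.\ $\xi$. Therefore, if $\nu\neq0$, some nonzero restriction of $\nu$ satisfies
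\begin{equation}\label{frost}
\nu(B(x,r))\lesssim r^\kappa\qquad\text{for }x\in\R^N,\ 0<r\leq1.
\end{equation}
For $\kappa\geq0$ it also follows that $\nu$ vanishes on sets of $\sigma$-finite $\CH^\kappa$ measure. Conversely, by Frostman's lemma, $\Sigma$ carries a probability measure with $\CE_\kappa(\nu)<\infty$ whenever $\kappa<\dim_H\Sigma$. Finally, if $Q$ runs over a grid of half-open cubes of side comparable to $r$, then
\begin{equation}\label{grid}
\int\nu(B(\xi,r))^{1/t}\dd\nu(\xi)\approx r^{-N}\int_{\R^N}\nu(B(x,r))^{q'}\dd x\approx\sum_Q\nu(Q)^{q'} .
\end{equation}

\subsection{Keller--Osserman estimate and subsolutions}
If $v\geq0$ satisfies $-L_\mu v+v^p\leq d^{-a-2}$ in $B(x,d(x)/2)$, the Keller--Osserman estimate (see \cite{MV}) and scaling give
\begin{equation}\label{KO}
v(x)\leq C(N,p,\mu)\,d(x)^{-a}.
\end{equation}
If $v$ satisfies this inequality in $D$ and vanishes on $\partial\Omega$, we extend it by zero and obtain \eqref{KO} up to $\partial\Omega$.

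By a \emph{subsolution} we mean a function $v\geq0$ which belongs to $H^1\cap L^\infty$ on $\Omega\cap\{d>\beta\}$ for all $\beta>0$, vanishes on $\partial\Omega$, and satisfies $-L_\mu v+v^p\leq0$ weakly in $D$.

\begin{lemma}\label{lem:sub}
If there is a nonzero subsolution, then \eqref{E} has a nonzero nonnegative solution vanishing on $\partial\Omega$.
\end{lemma}

\begin{proof}
Let $v$ be the subsolution and let $U_j\Subset\Omega$ be smooth open sets decreasing to $\Sigma$. In $\Omega\setminus\overline U_j$ a large constant $M_j\geq v$ is a supersolution. So there is a solution $u_j$ with $v\leq u_j\leq M_j$ which equals $0$ on $\partial\Omega$ and $M_j$ on $\partial U_j$. By \eqref{KO} and elliptic estimates, a subsequence converges locally uniformly in $\overline\Omega\setminus\Sigma$ to a solution $u\geq v$.
\end{proof}

If $u$ is a solution vanishing on $\partial\Omega$, then $|u|$ is a subsolution by Kato's inequality. Thus it suffices to test removability on nonnegative solutions. Let $u$ be one, and let $\psi$ be Lipschitz in $\overline\Omega$ and vanish near $\Sigma$. Multiplying \eqref{E} by $u\psi^2$, we get
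\begin{equation}\label{energy}
\int\big(|\nabla(u\psi)|^2-\mu d^{-2}u^2\psi^2+u^{p+1}\psi^2\big)\dd x=\int u^2|\nabla\psi|^2\dd x .
\end{equation}

\begin{lemma}\label{lem:nec}
Assume that $\mu>0$ and that $\Sigma$ is removable. Then $\CH^{N-2}(\Sigma)=0$ and
\begin{equation}\label{hardy}
\mu\int f^2d^{-2}\dd x\leq\int|\nabla f|^2\dd x\qquad\forall f\in H^1_0(\Omega).
\end{equation}
In particular $\Sigma$ has zero Newtonian capacity, $D$ is connected and $\lambda_\mu\geq0$.
\end{lemma}

\begin{proof}
A nonnegative solution for the parameter $0$ is a subsolution for $\mu$. By Lemma \ref{lem:sub} and \cite{BP}, $\Capa_{2,p'}(\Sigma)=0$. Hence $\dim_H\Sigma\leq N-2p'<N-2$.

Suppose that the first Dirichlet eigenvalue of $-L_\mu$ is negative in some smooth domain $O\Subset D$. Then a small multiple of the positive eigenfunction, extended by zero, is a subsolution, which contradicts Lemma \ref{lem:sub}. So \eqref{hardy} holds on $C_c^\infty(D)$. This space is dense in $H_0^1(\Omega)$, and Fatou's lemma completes the proof.
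\end{proof}

\subsection{Sets without flat limits}
For $b>0$, we say that $\Sigma$ has \emph{property $(\mathrm N_b)$ with constant $C_1$} if there is $\beta>0$ such that
\begin{equation}\label{NF}
\int_B f^2d^{-2}\dd x\leq C_1\int_B\big(f^2|\nabla\ln(h\,d^{2b})|^2+|\nabla f|^2\big)\dd x
\end{equation}
for every ball $B=B(x,d(x)/2)$ with $0<d(x)<\beta$, every $f\in H^1(B)$ and every positive harmonic function $h$ in $\R^N\setminus\Sigma$. We call such balls \emph{Whitney balls}. We may always decrease $\beta$, and we take $\beta\leq\frac18\dist(\Sigma,\partial\Omega)$.

\begin{lemma}\label{lem:flat}
Let $0\leq k<N-2$. If $\Sigma$ has no $k$-flat limit, there are $\delta_1,C_1>0$ such that $\Sigma$ has property $(\mathrm N_b)$ with constant $C_1$ whenever $|b-H|\leq\delta_1$. If $k$ is not an integer, $\delta_1$ and $C_1$ depend only on $N$ and $k$.
\end{lemma}

\begin{proof}
We claim that, for some $c,\beta>0$ and all $B$ and $h$ as above,
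\begin{equation}\label{NF0}
\int_B|\nabla\ln(h\,d^{2H})|^2\dd y\geq c\,d(x)^{N-2}.
\end{equation}
Otherwise we take a sequence violating \eqref{NF0} with $c=\beta=1/j$, rescale the balls to $B(0,\frac12)$ and normalize $h_j(0)=1$. Along a subsequence, the $h_j$ converge to a positive harmonic function in $B(0,1)$. The rescaled distances converge to the distance $\varrho$ from a closed set, and $\varrho^{-2H}$ is harmonic in $B(0,\frac12)$.

In this ball $U:=\varrho^2/2$ is therefore smooth, and
\[
|\nabla U|^2=2U,\qquad \Delta U=2H+2=N-k .
\]
The Laplacian of the first equation gives $|D^2U|^2=N-k$. So the entries of $D^2U$ are harmonic functions whose squares have a constant sum, and hence $D^2U$ is a constant matrix $\Pi$. Differentiating the first equation once and twice, we find $\Pi\nabla U=\nabla U$ and $\Pi^2=\Pi$. Thus $\Pi$ is an orthogonal projection of rank $N-k$, and $\varrho(y)=|\Pi(y-z)|$ for some $z$. This is a $k$-flat limit, so the claim is proved. If $k$ is not an integer, the contradiction persists when $\Sigma$ varies with $j$, and then $c=c(N,k)$.

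By the triangle inequality, \eqref{NF0} holds with $b$ and $c/4$ in place of $H$ and $c$ when $|b-H|$ is small. Put $Y=\nabla\ln(h\,d^{2b})$, so that $|Y|\lesssim d^{-1}$. The mean $f_B$ of $f$ on $B$ satisfies
\[
f_B^2\,d(x)^{N-2}\lesssim\int_Bf^2|Y|^2\dd y+d(x)^{-2}\int_B(f-f_B)^2\dd y .
\]
Now \eqref{NF} follows from the Poincar\'e inequality.
\end{proof}

\section{Removable singularities}\label{sec:rem}

\subsection{The case $\mu<0$}
The parameter $\xe$ in the next statement is needed only for Theorem \ref{th:gap}. It may be taken equal to zero on a first reading.

\begin{proposition}\label{prop:neg}
Assume $\mu<0$. Let $\xe=0$, or else assume that $b>0$, that $\Sigma$ has property $(\mathrm N_b)$ with constant $C_1$, and that $0<\xe\leq\xe_0$. Here $\xe_0=\xe_0(N,p,\mu,C_1)\in(0,1)$ can be chosen locally uniformly in $p$. If $\CE_{k_*+\xe}(\nu)=\infty$ for every probability measure $\nu$ on $\Sigma$, then $\Sigma$ is removable.
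\end{proposition}

\begin{proof}
Put $\kappa=k_*+\xe$, $m=-\mu$, $\gamma=b/t$ and $\sigma=m/t$. From \eqref{abt},
\begin{equation}\label{rel}
|\gamma|<1,\qquad 1-\gamma^2=\frac m{t^2},\qquad \frac{\sigma^2}{1-\gamma^2}=m,\qquad b\gamma+\sigma=t,\qquad 1+\gamma=\frac at .
\end{equation}

\noindent\textbf{Step 1: A discrete equilibrium measure.}
Fix a half-open cube containing $\Omega$. Its dyadic subcubes of generation $j$ have side $r_j$, and $r_Q$ denotes the side of $Q$. Given $n$, let $Q$ run over the cubes of generation at most $n$ which meet $\Sigma$, and let $L$ run over those of generation $n$. Choose $\xi_L\in L\cap\Sigma$. Let $\nu_n$ minimize
\[
\sum_Q\nu(Q)^{q'}r_Q^{-\kappa/t}
\]
among the probability measures on the finite set $\{\xi_L\}$, and let $e_n$ be the minimum.

We have $e_n\to\infty$. Indeed, the middle term of \eqref{grid} is lower semicontinuous under weak convergence. So if a subsequence of $(e_n)$ were bounded, a weak limit of the corresponding $\nu_n$ would be a probability measure on $\Sigma$ with finite $\CE_\kappa$.

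Set $v_Q:=e_n^{-1}(\nu_n(Q)r_Q^{-\kappa})^{1/t}$. Varying $\nu_n$ in the direction of the Dirac mass at $\xi_L$, we obtain the first of the relations
\begin{equation}\label{vQ}
\sum_{Q\supset L}v_Q\geq1\quad\text{for all }L,\qquad \sum_Qv_Q^{1+t}r_Q^\kappa=e_n^{-t},\qquad v_Q\leq1 .
\end{equation}
The second is the definition of $e_n$. The first sum has $\nu_n$-average $1$, so it equals $1$ when $\nu_n(L)>0$. This gives the third relation.

Let $B_Q$ be the ball concentric with $Q$ of radius $5\sqrt N r_Q$, and put
\[
P:=\max_Q\,v_Qr_Q^{-2}\1_{B_Q},\qquad \Theta:=\max_Q\,(v_Qr_Q^{-2})^{1+a}\,r_Q^{2\sigma+2\xe}\1_{B_Q}.
\]

\noindent\textbf{Step 2: An auxiliary function.}
We construct a positive $C^1$ function $h$ on $\overline\Omega\setminus\Sigma$ such that $\Delta h\leq Ph$, $h^{-\gamma}$ has a positive lower bound independent of $n$ on each compact subset of $D$, and
\begin{equation}\label{cost}
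\int h^{-\gamma}\Theta\dd x\to0\qquad\text{as }n\to\infty .
\end{equation}

\emph{Case $b>0$.} Take the harmonic function $h(x)=1+e_n^{-t}\int|x-\xi|^{2-N}\dd\nu_n(\xi)$. In $B_Q$ we have $h\gtrsim e_n^{-t}\nu_n(Q)r_Q^{2-N}=v_Q^tr_Q^{\xe-2b}$. By \eqref{rel} and \eqref{vQ},
\[
\int h^{-\gamma}\Theta\dd x\lesssim\sum_Qv_Q^{1+a-b}\,r_Q^{N-2-2a+2t+(2-\gamma)\xe}\lesssim\sum_Qv_Q^{1+t}r_Q^\kappa=e_n^{-t}.
\]

\emph{Case $b\leq0$.} Now $\xe=0$ and $\gamma\leq0$. Fix a ball $B^*\supset\overline\Omega$ and let $h$ solve $-\Delta h+Ph=1$ in $B^*$, with $h=0$ on $\partial B^*$. Then $\int_{B^*}Ph\dd x\leq|B^*|$. Since $P\lesssim d^{-2}$, the function $h$ is bounded below on compact subsets of $D$, uniformly in $n$. By \eqref{rel},
\[
\frac{1+a-|\gamma|}{1-|\gamma|}=1+t,\qquad \frac{\sigma}{1-|\gamma|}=\frac ma=t-b,
\]
and therefore
\[
h^{-\gamma}\Theta\leq(Ph)^{|\gamma|}\Big(\sum_Qv_Q^{1+t}r_Q^{-2-2b}\1_{B_Q}\Big)^{1-|\gamma|}.
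\]
H\"older's inequality and \eqref{vQ} give \eqref{cost}.

In both cases $\Delta\ln h\leq P-|\nabla\ln h|^2$. Expanding $\int|\nabla f-\frac12f\nabla\ln h|^2\dd x\geq0$, we obtain
\begin{equation}\label{hardyh}
\int|\nabla f|^2\dd x\geq\int\Big(\frac14|\nabla\ln h|^2-\frac P2\Big)f^2\dd x
\end{equation}
for every $f\in H_0^1(\Omega)$ vanishing near $\Sigma$.

\medskip
\noindent\textbf{Step 3: The test function.}
Let $R_j=2\sqrt Nr_j$. If $Q_0\supset\dots\supset Q_n=L$ are the cubes containing $L$, define $V_L(r)=v_{Q_j}$ for $R_j<r\leq2R_j$, and $V_L(r)=0$ for all other $r$. Put
\begin{gather*}
\eta_L(r):=1\wedge\frac1{\ln2}\int_0^rV_L(\rho)\frac{\dd\rho}\rho,\qquad
E(x):=\min_L\,|x-\xi_L|^{\sigma/2}\,\eta_L(|x-\xi_L|)^{1+a},\\
\psi:=h^{-\gamma/2}\,d^{\sigma/2}\,(d\wedge\beta)^\xe\,E .
\end{gather*}
Here $\beta$ comes from $(\mathrm N_b)$, and is arbitrary if $\xe=0$. Since $\eta_L=0$ on $[0,R_n]$, the function $\psi$ vanishes near $\Sigma$ and is Lipschitz in $\overline\Omega$. By \eqref{vQ}, $v_Q\to0$ for each fixed $Q$, so $\min_L\eta_L(r)\to1$ for each fixed $r>0$. Hence, for large $n$, $\psi$ has a positive lower bound independent of $n$ on any given compact subset of $D$.

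At a point $x$ where $E>0$, choose a minimizing $L$ and write
\begin{gather*}
r=|x-\xi_L|,\qquad J=\frac{V_L(r)}{\eta_L(r)^2r^2},\\
z=\tfrac12\nabla\ln h,\qquad y_0=\sigma\mathbf e,\qquad y_1=2\nabla\ln E,\qquad y=\tfrac12(y_0+y_1).
\end{gather*}
Since $r\geq d$ and $V_L,\eta_L\leq1$, we have $|y_1|^2\leq\sigma^2d^{-2}+CJ$ a.e. The parallelogram law gives
\[
|y|^2\leq\sigma^2d^{-2}+CJ-\tfrac14|y_1-y_0|^2 .
\]
We combine this with the identities
\[
|y-\gamma z|^2=|z|^2+\frac{|y|^2-|(1-\gamma^2)z+\gamma y|^2}{1-\gamma^2},\qquad
(1-\gamma^2)z+\gamma y_0=\frac m{2t^2}\nabla\ln(h\,d^{2b}).
\]
Note that $\nabla\ln\psi=y-\gamma z+\xe\mathbf e\1_{\{d<\beta\}}$, and that $|z|\lesssim d^{-1}$ if $b>0$. We obtain, a.e.\ in $\{E>0\}$,
\begin{equation}\label{grad}
|\nabla\ln\psi|^2\leq\frac14|\nabla\ln h|^2+md^{-2}+CJ-cS+C\xe d^{-2}\1_{\{d<\beta\}},
\end{equation}
where $S:=|\nabla\ln(h\,d^{2b})|^2+|y_1-y_0|^2$, and $c,C>0$ depend only on $N,p,\mu$.

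\medskip
\noindent\textbf{Step 4: End of proof.}
Let $u\geq0$ be a solution vanishing on $\partial\Omega$. Suppose first that $\xe>0$. Write $\psi=f\psi_0$ with $f=Ed^{-\sigma/2}$, so that $\nabla\ln f=\frac12(y_1-y_0)$. By \eqref{KO} and the Harnack inequality, $u\psi_0$ is comparable to a constant in each Whitney ball. We apply \eqref{NF} and sum over a cover of $\{0<d<\beta\}$ by Whitney balls with bounded overlap. This yields
\[
\int_{\{0<d<\beta\}}u^2\psi^2d^{-2}\dd x\leq C(N,p,\mu)\,C_1\int u^2\psi^2S\dd x .
\]
So for $\xe\leq\xe_0$, the sum of the last two terms in \eqref{grad} has a nonpositive integral against $u^2\psi^2$. The same is obviously true if $\xe=0$.

Now \eqref{energy}, \eqref{hardyh} and \eqref{grad} give $\int u^{p+1}\psi^2\dd x\lesssim\int u^2\psi^2(J+P)\dd x$. Since $\frac{p+1}{p-1}=1+a$, Young's inequality implies
\[
\int u^{p+1}\psi^2\dd x\lesssim\int\psi^2\big(J^{1+a}+P^{1+a}\big)\dd x .
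\]
If $J(x)\neq0$, then $V_L(r)=v_Q$ for a cube $Q$ with $r\approx r_Q$ and $x\in B_Q$, and the powers of $\eta_L$ cancel in $E^2J^{1+a}$. Moreover, $d\lesssim r_Q$ and $E\lesssim r_Q^{\sigma/2}$ in every $B_Q$. Hence the last integrand is at most $Ch^{-\gamma}\Theta$. Letting $n\to\infty$ and using \eqref{cost}, we conclude that $u\equiv0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:cap} (i)}]
For $\mu<0$, use \eqref{wolff} and Proposition \ref{prop:neg} with $\xe=0$. The case $\mu=0$ is \cite{BP}.
\end{proof}

\subsection{Sets satisfying a Hardy inequality}
The first step below is a form of the known principle that a Hardy inequality limits the size of $\Sigma$; compare \cite{KZ}.

\begin{proof}[\textbf{Proof of Theorem \ref{th:hardy}}]
(i) The assumption $\lambda_{H^2}>-\infty$ implies that $|\Sigma|=0$ and
\begin{equation}\label{hardyH}
H^2\int f^2d^{-2}\dd x\leq\int\big(|\nabla f|^2+Cf^2\big)\dd x\qquad\forall f\in H_0^1(\Omega).
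\end{equation}
Let $\chi\in C_c^\infty(\Omega)$ equal $1$ near $\Sigma$. Taking $f=\chi\max\{d,\rho\}^{-\gamma}$, with $0<\gamma\leq H$ and $\rho$ small, we get
\[
(H^2-\gamma^2)\int f^2d^{-2}\dd x+\gamma^2\rho^{-2\gamma}\int_{\{d<\rho\}}d^{-2}\dd x\leq C+C\int f^2\dd x .
\]
If $\gamma<H$, the part of the last integral near $\Sigma$ is absorbed by the first term, so $d^{-2\gamma-2}\in L^1(\Omega)$. In particular $d^{-2H}\in L^1(\Omega)$. The choice $\gamma=H$ then gives
\begin{equation}\label{mink}
|\{d<\rho\}|\lesssim\rho^{2H+2}.
\end{equation}

Let $u\geq0$ be a solution vanishing on $\partial\Omega$, and let $\tau=\sqrt{H^2-\mu}$. The assumption $p\geq p_k$ means that $a\leq H+\tau$. For $0<2\rho<\beta$, set
\[
\zeta_\rho=1\wedge(d/\rho-1)^+,\qquad \psi=\zeta_\rho\big(1\wedge(d/\beta)^\tau\big),\qquad J_\rho=\int_{\{\rho<d<2\rho\}}u^2d^{2\tau-2}\dd x .
\]
We have $|\nabla\psi|^2\leq\tau^2\psi^2d^{-2}\1_{\{d<\beta\}}+C\beta^{-2\tau}d^{2\tau-2}\1_{\{\rho<d<2\rho\}}$. Therefore \eqref{energy}, \eqref{hardyH} and Young's inequality give
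\begin{equation}\label{step}
\tau^2\int_{\Omega\cap\{d>\beta\}}u^2d^{-2}\dd x+\frac12\int u^{p+1}\psi^2\dd x\leq C+C\beta^{-2\tau}J_\rho .
\end{equation}
By \eqref{KO} and \eqref{mink}, $J_\rho\lesssim\rho^{2(H+\tau-a)}\lesssim1$. Hence $u^{p+1}d^{2\tau}\in L^1(\Omega)$. H\"older's inequality and \eqref{mink} now improve the bound to
\[
J_\rho\lesssim\Big(\int_{\{d<2\rho\}}u^{p+1}d^{2\tau}\dd x\Big)^{\frac2{p+1}}\rho^{\frac{2(H+\tau-a)}{1+a}}\to0\qquad\text{as }\rho\to0 .
\]
If $\tau>0$, we let $\rho\to0$ and then $\beta\to0$ in \eqref{step}, and find that $u/d\in L^2(\Omega)$. Thus $\int u^2|\nabla\zeta_\rho|^2\dd x\to0$. If $\tau=0$, the same conclusion follows from $J_\rho\to0$. Finally, \eqref{energy} with $\psi=\zeta_\rho$ and the assumption $\lambda_\mu\geq0$ show that $u\equiv0$.

(ii) Necessity is Lemma \ref{lem:nec}. For sufficiency, apply (i) with $H=\sqrt\mu$, for which $\alpha_+=\sqrt\mu\geq a$.
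\end{proof}

\section{Existence of singular solutions}\label{sec:exist}

\begin{proposition}\label{prop:pos}
Assume $0<\mu<a^2$. Let $\xe=0$, or else assume that $\Sigma$ has property $(\mathrm N_b)$ with constant $C_1$ and that $0<\xe\leq\xe_0$. Here $\xe_0=\xe_0(N,p,\mu,C_1)\in(0,1)$ can be chosen locally uniformly in $p$. If $\CE_{k_*-\xe}(\nu)<\infty$ for some probability measure $\nu$ on $\Sigma$, then $\Sigma$ is not removable.
\end{proposition}

\begin{proof}
Put $\kappa=k_*-\xe$ and note that $0<t<b$. Suppose that $\Sigma$ is removable, so that Lemma \ref{lem:nec} applies. Let $r_0=\frac18\dist(\Sigma,\partial\Omega)$ and fix $x_0\in D$. Fix also $\chi\in C_c^\infty(\Omega)$ with $0\leq\chi\leq1$ and $\chi=1$ on $\{d\leq4r_0\}$. Applying \eqref{hardy} to cut-off functions, we get $d^{-2}\in L^1(\Omega)$ and
\begin{equation}\label{morrey}
\int_{B(\xi,r)}d^{-2}\dd x\lesssim r^{N-2}\qquad\text{for }\xi\in\Sigma,\ r\leq r_0 .
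\end{equation}

\noindent\textbf{Step 1: The Newtonian potential of $\nu$.}
After restricting and renormalizing $\nu$, we may assume \eqref{frost}. Let $\Gamma$ be the fundamental solution of $-\Delta$, and set
\[
h:=\Gamma*\nu,\qquad \theta:=h\,d^{2b+\xe}.
\]
With $r_j=2^{1-j}\operatorname{diam}\Omega$, $j\geq0$, we have $h(x)\lesssim\sum_{r_j>d(x)}\nu(B(x,r_j))r_j^{2-N}$ in $D$. Since $N-2-\kappa=2b+\xe>0$, \eqref{frost} gives $\theta\lesssim1$.

The number $\omega:=\frac{2b+\xe}t-2$ is positive. So H\"older's inequality with the geometric weights $(d/r_j)^{\omega/q'}$ yields
\[
h\,d^{-2}\theta^{1/t}=h^{q'}d^\omega\lesssim\sum_jr_j^{\omega+(2-N)q'}\nu(B(x,r_j))^{q'} .
\]
As $\omega+(2-N)q'+N=-\kappa/t$, we deduce from \eqref{grid} that
\begin{equation}\label{finite}
\int h\,d^{-2}\theta^{1/t}\dd x\lesssim1+\CE_\kappa(\nu)<\infty .
\end{equation}

\noindent\textbf{Step 2: Approximate solutions.}
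For $0<\rho<r_0$, exhaustion as in Lemma \ref{lem:sub} produces a positive solution $u=u_\rho$ of
\[
-L_\mu u+u^p=d^{-a-2}\1_{\{d<\rho\}}\ \text{ in }D,\qquad u=0\ \text{ on }\partial\Omega,
\]
which satisfies \eqref{KO}. Every limit of $u_\rho$ as $\rho\to0$ solves \eqref{E} and vanishes on $\partial\Omega$. Since $\Sigma$ is removable, $u_\rho(x_0)\to0$. We take $\rho$ so small that $u(x_0)<1$. We will reach a contradiction by bounding $|\ln u(x_0)|$, with all constants independent of $\rho$.

If $d(x)<\rho$, then $B(x,3d(x)/8)$ contains a ball of radius $d(x)/8$ in which $d<\rho$. Since $-\Delta u+Cd^{-2}u\geq d^{-a-2}\1_{\{d<\rho\}}$, comparison in $B(x,d(x)/2)$ gives
\begin{equation}\label{lower}
u\gtrsim d^{-a}\qquad\text{in }\{0<d<\rho\}.
\end{equation}
Thus $|\Delta u|\leq C(N,p,\mu)d^{-2}u$ in $D$. Put $w=\ln u$. The Harnack inequality and interior gradient estimates show that $|\nabla w|+|\nabla\ln h|\lesssim d^{-1}$ in $\supp\chi\setminus\Sigma$. As $\CH^{N-2}(\Sigma)=0$, the functions $w$, $\ln h$ and $\ln d$ belong to $H^1_{loc}(\Omega)$. In $D$ we have
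\begin{equation}\label{logeq}
-\Delta w\geq|\nabla w|^2+\mu d^{-2}-u^{p-1},\qquad -\Delta\ln h=|\nabla\ln h|^2 .
\end{equation}
The right-hand sides are locally integrable in $\Omega$, and $\Sigma$ has zero Newtonian capacity. So \eqref{logeq} may be tested with any bounded nonnegative $H^1$ function with compact support in $\Omega$.

Define
\[
A:=\frac tb,\qquad \Lambda:=\frac a{2b},\qquad Z:=A\ln(u\,d^a)-\Lambda\ln\theta .
\]
Then
\begin{equation}\label{VZ}
u^{p-1}=d^{-2}\,\theta^{1/t}\,e^{(p-1)Z/A}.
\end{equation}
By \eqref{lower} and the bound $\theta\lesssim1$, there is $C_0>0$ such that $Z\geq-C_0$ in $\{0<d<\rho\}$. By the Harnack inequality in the connected set $D$,
\begin{equation}\label{outer}
Z=-A|\ln u(x_0)|+O(1)\qquad\text{on }\supp\nabla\chi .
\end{equation}
Let $Z_{\xi,r}$ be the mean of $Z$ on $B(\xi,r)$. The Poincar\'e inequality and \eqref{morrey} give
\begin{equation}\label{bmo}
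r^{-N}\int_{B(\xi,r)}|Z-Z_{\xi,r}|\dd x\lesssim1\qquad\text{for }\xi\in\Sigma,\ r\leq r_0 .
\end{equation}

\noindent\textbf{Step 3: A stopped potential.}
For $\xi\in\Sigma$, let $r(\xi)$ be the largest $r\leq r_0$ such that $Z_{\xi,r}\geq-C_0$. The function $r(\cdot)$ is upper semicontinuous and $r(\xi)\geq\rho$. Let $\Gamma_\xi$ be the Newtonian potential of the normalized Lebesgue measure on $B(\xi,r(\xi))$, and put
\[
\tilde h:=\int\Gamma_\xi\dd\nu(\xi),\qquad \tilde\nu:=-\Delta\tilde h,\qquad f:=\ln(h/\tilde h),\qquad \tilde Z:=Z+\Lambda f .
\]
Then $\tilde\nu$ is a probability measure with bounded density, supported in $\{d\leq r_0\}$. We have $\Gamma_\xi(x)\approx(r(\xi)+|x-\xi|)^{2-N}$ and $|\nabla\ln\tilde h|\leq C(N)d^{-1}$. Also $\Gamma_\xi\leq\Gamma(\cdot-\xi)$, with equality outside $B(\xi,r(\xi))$. Hence $f\geq0$, and $f=0$ where $d\geq r_0$. By \eqref{bmo} and the definition of $r(\xi)$,
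\begin{equation}\label{inner}
\int\tilde Z^-\dd\tilde\nu\leq\int Z^-\dd\tilde\nu\lesssim1 .
\end{equation}
Testing the second equation in \eqref{logeq} with $\chi^2\tilde h$, we find
\[
\int\chi^2\tilde h|\nabla\ln h|^2\dd x=\int\chi^2\nabla\tilde h\cdot\nabla\ln h\dd x+O(1).
\]
Expanding $|\nabla f|^2$, we therefore obtain
\begin{equation}\label{entropy}
\int\tilde h|\nabla f|^2\dd x=O(1)-\int\nabla\tilde h\cdot\nabla f\dd x=O(1)-\int f\dd\tilde\nu\leq C .
\end{equation}

\noindent\textbf{Step 4: The main inequality.}
Write $\ell=\ln\tilde h$, $X=\nabla w-\Lambda\nabla\ell$ and $Y=\nabla\ell+2b\,\mathbf e$. Using $2\Lambda-1=A$ and $\Lambda^2-\Lambda=-\frac{\mu}{4b^2}$, one checks that
\begin{gather}
\nabla\tilde Z+\Lambda\xe\,\mathbf e=AX-\frac\mu{2b^2}Y,\label{id1}\\
|\nabla w|^2-\nabla w\cdot\nabla\ell+\mu d^{-2}=|X|^2+\frac\mu{4b^2}|Y|^2+\nabla\ell\cdot(\nabla\tilde Z+\Lambda\xe\,\mathbf e).\label{id2}
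\end{gather}
For a small $\delta>0$, let
\[
\Phi(z):=1\wedge e^{-\delta z},\qquad \Psi(z):=-\Lambda\Phi(z)-\int_z^\infty\Phi(z')\dd z' .
\]
Then $|\Phi'|\leq\delta\Phi$, $\Psi'=\Phi-\Lambda\Phi'$ and $\Psi(z)=-z^-+O(1)$. From now on $\Phi$, $\Phi'$ and $\Psi$ are evaluated at $\tilde Z$.

We test the first relation in \eqref{logeq} with $\chi^2\tilde h\Phi$. The term containing $\nabla\chi$ is bounded. In the term containing $\Phi'$ we write $\nabla w=X+\Lambda\nabla\ell$. With \eqref{id2}, this gives
\begin{multline}\label{main0}
\int\chi^2\tilde h\Big[\Phi\Big(|X|^2+\frac\mu{4b^2}|Y|^2+\Lambda\xe\nabla\ell\cdot\mathbf e\Big)-\Phi'\,\nabla\tilde Z\cdot X\Big]\dd x\\
+\int\chi^2\nabla\tilde h\cdot\nabla\Psi\dd x\leq C+\int\chi^2\tilde h\Phi u^{p-1}\dd x .
\end{multline}
Set
\[
\CG:=\int\chi^2\tilde h\Phi\big(|X|^2+|Y|^2\big)\dd x,\qquad \mathcal D:=\int\chi^2\tilde h\Phi d^{-2}\dd x .
\]
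Both are finite, because $\tilde h$ is bounded. By \eqref{id1}, we can fix $\delta=\delta(p,\mu)$ so that the first integral in \eqref{main0} is at least $2c\,\CG-C_2\xe\mathcal D$, where $c,C_2>0$ depend only on $N,p,\mu$.

Suppose that $\xe>0$. In each Whitney ball, $\tilde h\Phi$ is comparable to a constant, with ratio controlled by $N,p,\mu$. Moreover $\nabla\ln(h\,d^{2b})=Y+\nabla f$. We apply \eqref{NF} to the constant function $1$, sum over a cover of $\{0<d<\beta\}$ with bounded overlap, and use \eqref{entropy}. The region $\{d\geq\beta\}$ makes a bounded contribution to $\mathcal D$, so
\[
\mathcal D\leq C(N,p,\mu)\,C_1\,\CG+C .
\]
Hence $C_2\xe\mathcal D\leq c\,\CG+C$ for $\xe\leq\xe_0$. This inequality is trivial if $\xe=0$. In both cases, \eqref{id1} also gives
\begin{equation}\label{gradZ}
\int\chi^2\tilde h\Phi|\nabla\tilde Z|^2\dd x\lesssim1+\CG .
\end{equation}

Since $\int\nabla h\cdot\nabla\chi^2\dd x=1$, it follows from \eqref{outer} and \eqref{inner} that
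\[
\int\chi^2\nabla\tilde h\cdot\nabla\Psi\dd x=\int\Psi\dd\tilde\nu-\int\Psi\,\nabla h\cdot\nabla\chi^2\dd x\geq A|\ln u(x_0)|-C .
\]
Thus \eqref{main0} becomes
\begin{equation}\label{main}
A|\ln u(x_0)|+c\,\CG\leq C+\int\chi^2\tilde h\Phi u^{p-1}\dd x .
\end{equation}

\noindent\textbf{Step 5: The absorption term.}
Let $\xi\in\Sigma$ and $r(\xi)<r\leq r_0$, and consider the annuli
\[
S_r=\{r/2<|x-\xi|<r\},\qquad S_r^*=\{r/4<|x-\xi|<2r\}.
\]
We have $Z_{\xi,r}<0$. By \eqref{bmo} there is $M_0>0$, independent of $\xi$, $r$ and $\rho$, such that $Z\leq M_0$ on at least half of $S_r$. The function
\[
g:=\big(1\wedge(Z-M_0)^+\big)\,e^{-\delta\Lambda f/2}
\]
vanishes on that part of $S_r$, and $0\leq g\leq1$. By \eqref{hardy} with a cut-off function, and then the Poincar\'e inequality,
\[
\int_{S_r}g^2d^{-2}\dd x\lesssim\int_{S_r^*}\big(|\nabla g|^2+r^{-2}g^2\big)\dd x\lesssim\int_{S_r^*}|\nabla g|^2\dd x .
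\]
In $S_r^*$ we have $\Gamma_\xi\approx r^{2-N}$. We multiply by $r^{2-N}$ and sum over the radii $r=2^{-j}r_0>r(\xi)$. By \eqref{morrey}, the remaining regions $\{|x-\xi|\leq r(\xi)\}$ and $\{|x-\xi|\geq r_0\}$ contribute $O(1)$ to $\int\Gamma_\xi d^{-2}\dd x$. Integration with respect to $\nu$ now yields
\begin{equation}\label{trap}
\int\tilde h\,g^2d^{-2}\dd x\lesssim1+\int\chi^2\tilde h|\nabla g|^2\dd x\lesssim1+\CG .
\end{equation}
In the last step we used $|\nabla g|^2\lesssim\Phi|\nabla\tilde Z|^2+|\nabla f|^2$, together with \eqref{entropy} and \eqref{gradZ}.

Let $M\geq M_0+1$. In $\{Z>M\}$ we have $\Phi\leq e^{-\delta M}g^2$ and $u^{p-1}\lesssim d^{-2}$, so \eqref{trap} applies. In $\{Z\leq M\}$ we use $\tilde h\Phi\leq h$, \eqref{VZ} and \eqref{finite}. Altogether,
\[
\int\chi^2\tilde h\Phi u^{p-1}\dd x\leq Ce^{-\delta M}(1+\CG)+Ce^{(p-1)M/A},
\]
with $C$ independent of $M$. Fix $M$ so that $Ce^{-\delta M}\leq c$. Then \eqref{main} shows that $|\ln u_\rho(x_0)|$ stays bounded as $\rho\to0$, which is a contradiction.
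\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:cap} (ii)}]
For $\mu>0$, use \eqref{wolff} and Proposition \ref{prop:pos} with $\xe=0$. The case $\mu=0$ is \cite{BP}.
\end{proof}

\section{Critical exponents and optimality}\label{sec:opt}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
The condition $p\geq p_k$ is equivalent to $a\leq\alpha_+$, and
\[
a(k_*-k)=2Ha-a^2-\mu=(\alpha_+-a)(a-\alpha_-).
\]
In case (i) we have $\alpha_-\leq0$, so $k\leq k_*$. Then $\Sigma$ has $\sigma$-finite $\CH^{k_*}$ measure, and $\Capa_{s,q}(\Sigma)=0$ by \eqref{wolff}. In case (ii) we have $a>\alpha_+\geq\sqrt\mu$, so $\mu<a^2$ and $k_*<k\leq\dim_H\Sigma$. Hence $\Capa_{s,q}(\Sigma)>0$. Theorem \ref{th:cap} applies in both cases.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:gap}}]
For $p=p_k$ we have $b=H>0$, $t=\sqrt{H^2-\mu}>0$ and $k_*=k$. By Lemma \ref{lem:flat}, $\Sigma$ has property $(\mathrm N_b)$ with a fixed constant $C_1$ for all $p$ near $p_k$. For these $p$ we can use a single value of $\xe_0$ in Proposition \ref{prop:neg} or \ref{prop:pos}. Choose $\delta$ so small that, in addition, $|k_*-k|<\xe_0$ for $|p-p_k|<\delta$.

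Since $k_*+\xe_0>\dim_H\Sigma$, every probability measure on $\Sigma$ has infinite $\CE_{k_*+\xe_0}$. Since $k_*-\xe_0<\dim_H\Sigma$, some probability measure on $\Sigma$ has finite $\CE_{k_*-\xe_0}$. The conclusion follows from Proposition \ref{prop:neg} if $\mu<0$, and from Proposition \ref{prop:pos} if $\mu>0$. When $k$ is not an integer, all these choices depend only on $N$, $k$ and $\mu$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:counter}}]
Let $F\subset\Omega$ be compact and nonempty, let $d_F=\dist(\cdot,F)$, and let $\eta\in(0,1)$. For each $j\in\mathbb Z$, choose a finite subset of $\Omega\cap\{2^{-j}<d_F\leq2^{1-j}\}$ which is $\eta2^{-j}$-dense in that set. Let $\Sigma$ be the union of $F$ and these finite sets. Then $\Sigma$ is a compact subset of $\Omega$, the points of $\Sigma\setminus F$ are isolated, and $d\leq\eta\,d_F$ in $\Omega$.

(i) Let $u\geq0$ be a solution vanishing on $\partial\Omega$. Given $z\in\Sigma\setminus F$, take a small ball $B$ centered at $z$ in which $d=|x-z|$. Since $\mu<0$, the function $(u-\max_{\partial B}u)^+$ is a subsolution in $B\setminus\{z\}$. Since $k_*\geq0$, we have $\Capa_{s,q}(\{z\})=0$. By Theorem \ref{th:cap} (i) and Lemma \ref{lem:sub}, this subsolution vanishes, so $u$ is bounded near $z$.

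As $u$ is subharmonic and points have zero Newtonian capacity, $u$ belongs to $H^1_{loc}(\Omega\setminus F)$ and
\[
-\Delta u-\mu\eta^{-2}d_F^{-2}u+u^p\leq0\qquad\text{in }\Omega\setminus F .
\]
Choose $\eta$ so that $\mu\eta^{-2}\leq-a(a+2)$. For this value of the parameter we have $s\leq0$, so $F$ is removable by Theorem \ref{th:cap} (i). Lemma \ref{lem:sub} then gives $u\equiv0$.

(ii) Take $F=\{z\}$ and choose $\eta$ so that $\mu\eta^{-2}>(N-2)^2/4$. Since $d\leq\eta|x-z|$, inequality \eqref{hardy} would contradict the optimality of the classical Hardy constant. By Lemma \ref{lem:nec}, $\Sigma$ is not removable.
\end{proof}

\end{document}
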